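\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=purple,linkcolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{res}[thm]{Result}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Small weight codewords of projective geometric codes:\\ a short proof}
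\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\C_{j,k}(n,q)$ be the $p$-ary code spanned by the $k$-spaces of
$\PG(n,q)$, viewed as sets of $j$-spaces. Adriaensen and Denaux proved that if
$q\geq32$ is not prime, then all codewords of weight up to roughly $\sqrt q$
times the minimum weight (half of this if $q=p^2$) are linear combinations of
few $k$-spaces. We give a short, self-contained proof that treats all $j$, $k$
and $n$ at once and does not assume the planar case. The proof also removes the
condition $q\geq32$ and doubles the range of weights when $q=p^2$.
\end{abstract}

\section{Introduction and overview}

Let $q=p^h$ with $p$ prime, and let $0\leq j<k<n$ be integers. The codes studied
here record which $j$-spaces of the projective space $\PG(n,q)$ lie in which
$k$-spaces.

\begin{dfn}
For a $k$-space $\kappa$, let $\kappa^{(j)}$ be the $\F_p$-valued function on
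the $j$-spaces of $\PG(n,q)$ that equals $1$ on those contained in $\kappa$ and
$0$ on all others. The code $\C_{j,k}(n,q)$ is the $\F_p$-span of the functions
$\kappa^{(j)}$. We abbreviate $\C_{0,k}(n,q)$ to $\C_k(n,q)$.
\end{dfn}

A codeword is a \emph{linear combination of exactly $m$ $k$-spaces} if it can be
written as $\sum_{i=1}^m\alpha_i\kappa_i^{(j)}$ with distinct $\kappa_i$ and
non-zero $\alpha_i\in\F_p$. Each $\kappa^{(j)}$ has weight $\gauss{k+1}{j+1}$,
which is the minimum weight of the code \cite{DGM,BI}. The question is up to
which weight all codewords are combinations of few $k$-spaces. We first recall
what is known. None of the results in this overview is assumed in our proof.

\subsection{The planar case}

For non-prime $q$, the main result in the plane is due to Sz\H{o}nyi and Weiner.

\begin{res}[{\cite[Theorem 4.3]{SW}}]\label{res:SW}
Let $q\geq32$ and $h\geq2$. A codeword $c\in\C_1(2,q)$ is a linear combination
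of exactly $\ceil{\wt(c)/(q+1)}$ lines, provided that
\[
 \wt(c)<\begin{cases}
 \frac{(p-1)(p-4)(p^2+1)}{2p-1}&\text{if }h=2,\\
 (\floor{\sqrt q}+1)(q+1-\floor{\sqrt q})&\text{if }h\geq3.
 \end{cases}
\]
\end{res}

For square $q$, the conclusion fails at weight $q\sqrt q+1$, because Hermitian
curves are codewords \cite{BBW}. For prime $q\geq5$ it already fails at weight
$3q-3$, by an example of Bagchi and of De Boeck and Vandendriessche; see
\cite{ASW} for this example and for recent work on the prime case.

\subsection{The general case}

Codewords of $\C_{n-1}(n,q)$ were classified up to weight $2q^{n-1}$ by
Polverino and Zullo \cite{PZ}, and for large $q$ up to roughly $4q^{n-1}$ by
Adriaensen, Denaux, Storme and Weiner \cite{ADSW}. For large non-prime $q$,
Bartoli and Denaux \cite{BD} reached roughly $2^{2-n}q^{n-1}\sqrt q$. For
arbitrary $j$ and $k$, Adriaensen and Denaux first reached about three times the
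minimum weight \cite{AD1}, and then proved the following.

\begin{res}[{\cite[Theorem 1.6]{AD2}}]\label{res:AD}
Let $q\geq32$ and $h\geq2$. Put $\Delta_q=\frac12\sqrt q-\frac72$ if $h=2$, and
$\Delta_q=\floor{\sqrt q-\frac32}$ otherwise. Every $c\in\C_{j,k}(n,q)$ with
$\wt(c)\leq\Delta_q\gauss{k+1}{j+1}$ is a linear combination of exactly
$\ceil{\wt(c)/\gauss{k+1}{j+1}}$ $k$-spaces.
\end{res}

Their proof, the only one we know of, starts from Result~\ref{res:SW}. It runs
three separate inductions, for $k=n-1$, for $k\leq n-2$ and for $j>0$. These use
the Bose--Burton theorem, two applications of the expander mixing lemma, and the
projection maps and weight bounds of \cite{AD1}.

\subsection{Outline and main result}

We prove the following theorem, which contains Result~\ref{res:AD}.

\begin{thm}\label{thm:main}
Let $q=p^h$ with $h\geq2$, and let $0\leq j<k<n$. Every $c\in\C_{j,k}(n,q)$ with
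\[
 \wt(c)\leq\floor{\sqrt q-\tfrac32}\gauss{k+1}{j+1}
\]
is a linear combination of exactly $\ceil{\wt(c)/\gauss{k+1}{j+1}}$ $k$-spaces.
\end{thm}

For $q=p^2$, the factor $\frac{p-7}2$ of Result~\ref{res:AD} becomes $p-2$. This
also improves the case $h=2$ of Result~\ref{res:SW}, and Hermitian curves show
that the factor $p$ is impossible in the plane.

Two observations make the proof short. First, we study polynomial functions on
an affine space and let their degree be slightly too large. We can then delete a
hyperplane from the support by multiplying by its equation, so it suffices to
find one \emph{hyperplane} that contains many points of the support. Second, a
codeword of $\C_{j,k}(n,q)$ can be read as such a function on $(j+1)$-tuples of
vectors, so the case $j>0$ needs no classification of its own.

Section~\ref{sec:prel} collects two standard facts. In Section~\ref{sec:gap} we
bound the weight of a function in terms of one intersection size of its support.
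Section~\ref{sec:affine} proves an affine version of Theorem~\ref{thm:main}, and
Section~\ref{sec:jk} deduces the theorem itself.

Several ingredients come from earlier work. The polynomial view of these codes
goes back to Delsarte, Goethals and MacWilliams \cite{DGM}.
Lemma~\ref{lem:gap} is a higher-dimensional form of the key inequality of
Sz\H{o}nyi and Weiner \cite[\S2]{SW}. We prove it with a moment matrix, of the
kind used in decoding BCH codes \cite{Pet}. The use of the standard equations to
amplify a gap, and the growth of a rich subspace one dimension at a time, are
adapted from \cite[\S3]{AD2}. Subtracting the most frequent value on a subspace
is done in \cite{SW} and \cite[Lemma 4.3]{AD2}. The double count in
Lemma~\ref{lem:weight} appears in \cite[\S5]{AD2}.

\section{Preliminaries}\label{sec:prel}

\subsection{Flats and polynomial functions}

We write $\theta_m\coloneqq\frac{q^{m+1}-1}{q-1}$, and $\gauss mi$ for the
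number of $i$-dimensional vector subspaces of $\F_q^m$. A \emph{$d$-flat} is a
$d$-dimensional affine subspace of $\F_q^N$. The characteristic function of a
flat $W$ is denoted by $\chi_W$.

The \emph{support} $\supp(f)$ of $f\colon\F_q^N\to\F_q$ is the set where $f$ is
non-zero, and the \emph{weight} $\wt(f)$ is its size. We write $\deg f\leq D$ if
$f$ is given by a polynomial of total degree at most $D$. This property is
preserved by affine changes of coordinates. If a flat $W$ is defined by $a$
affine equations $L_i=0$, then $\chi_W=\prod_i(1-L_i^{q-1})$, so
$\deg\chi_W\leq a(q-1)$.

\begin{lem}\label{lem:sum}
If $g\colon\F_q^a\times\F_q^d\to\F_q$ has degree at most $a(q-1)+e$, where
$e\geq0$, then $y\mapsto\sum_{x\in\F_q^a}g(x,y)$ has degree at most $e$.
\end{lem}

\begin{proof}
We have $\sum_{t\in\F_q}t^i=0$ for $0\leq i<q-1$. So a monomial survives the
summation only if its degree in $x$ is at least $a(q-1)$.
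\end{proof}

\subsection{The standard equations}

\begin{lem}\label{lem:var}
Let $S$ be a set of points in an $m$-flat $\Pi$, let $1\leq a\leq m$ and
$r\leq u$, and put $\mu\coloneqq|S|q^{a-m}$. If each $a$-flat of $\Pi$ contains
at most $r$ or at least $u$ points of $S$, then $(\mu-r)(u-\mu)\leq\mu$.
\end{lem}

\begin{proof}
Let $X$ be the number of points of $S$ in a uniformly random $a$-flat of $\Pi$.
Then $\E[X]=\mu$ and
$\E[X(X-1)]=|S|(|S|-1)\frac{q^a(q^a-1)}{q^m(q^m-1)}\leq\mu^2$. Hence
\[
 0\leq\E[(X-r)(X-u)]\leq\mu^2+\mu-(r+u)\mu+ru=\mu-(\mu-r)(u-\mu).\qedhere
\]
\end{proof}

\section{A gap in the intersection sizes with flats}\label{sec:gap}

The next lemma shows that the support of a function of small degree and small
weight meets each $a$-flat in either few or many points.

\begin{lem}\label{lem:gap}
Let $a,e\geq0$ and $d\geq1$, and let $f\colon\F_q^{a+d}\to\F_q$ have degree at
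most $a(q-1)+e$. If some $a$-flat contains exactly $s$ points of $\supp(f)$,
then
\[
 \wt(f)\geq\frac{s(q-e-s)}{q-1}\,q^d.
\]
\end{lem}

\begin{proof}
Assume that $s\geq1$. Choose coordinates $(x,y)\in\F_q^a\times\F_q^d$ in which
the given flat is $y=0$, and let $(P_1,0),\dots,(P_s,0)$ be its points in
$\supp(f)$. For each $i$, let $\varphi_i(x)$ be a product of $i-1$ affine
functions that vanishes at $P_1,\dots,P_{i-1}$ but not at $P_i$. Consider the
$s\times s$ matrix $G(y)$ with entries
\[
 G_{il}(y)\coloneqq\sum_{x\in\F_q^a}f(x,y)\varphi_i(x)\varphi_l(x).
\]
By Lemma~\ref{lem:sum}, we may regard $G_{il}$ as a polynomial of degree at most
$e+(i-1)+(l-1)$. So $\det G$ is a polynomial of degree at most $s(e+s-1)$.

Let $\nu(y)$ be the number of $x$ with $f(x,y)\neq0$. Then $G(y)$ is a sum of
$\nu(y)$ matrices of rank at most one, so its rank is at most $\nu(y)$.
Moreover, $G(0)=B\,\mathrm{diag}(f(P_l,0))\,B^\top$, where
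$B=(\varphi_i(P_l))_{i,l}$ is triangular with non-zero diagonal. Hence
$\det G(0)\neq0$.

For $v\in\F_q^d\setminus\{0\}$, it follows that $\det G(Tv)\in\F_q[T]$ is
non-zero. It vanishes at $t\in\F_q$ to order at least $s-\nu(tv)$, because
constant row operations make at least that many rows of $G(Tv)$ divisible by
$T-t$. Therefore
\[
 \sum_{t\in\F_q}\bigl(s-\nu(tv)\bigr)\leq s(e+s-1).
\]
Add these inequalities over the $\theta_{d-1}<q^d/(q-1)$ lines through the
origin of $\F_q^d$. Since $\nu(0)=s$, we get
$sq^d-\wt(f)\leq s(e+s-1)q^d/(q-1)$, as required.
\end{proof}

\section{Codes of points and flats}\label{sec:affine}

In this section we prove the affine version of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:affine}
Let $q=p^h$ with $h\geq2$, and let $a\geq0$, $d\geq1$ and
$1\leq\Delta\leq\sqrt q-\frac32$ be integers. If $f\colon\F_q^{a+d}\to\F_p$
satisfies $\deg f\leq a(q-1)$ and $\wt(f)\leq\Delta q^d$, then $f$ is an
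$\F_p$-linear combination of the characteristic functions of at most $\Delta$
$d$-flats.
\end{thm}

Fix $q$, $d$ and $\Delta$ as in the theorem, and put $M\coloneqq q-\Delta-2$. We
will use the inequalities
\begin{equation}\label{eq:q}
 q\geq\Delta^2+3\Delta+3,\qquad q\geq4(\Delta+1),\qquad p\Delta<q-1.
\end{equation}
The first holds because $q$ is an integer and $q\geq(\Delta+\frac32)^2$. It
implies the second, except when $\Delta=1$ and $q=7$, but $q$ is not prime. The
third follows from $p\leq\sqrt q$.

\begin{dfn}
Let $a,e\geq0$ be integers. A function $f\colon\F_q^{a+d}\to\F_q$ is
\emph{$(a,e)$-light} if
\[
 \deg f\leq a(q-1)+e\qquad\text{and}\qquad0<\wt(f)<(\Delta+1-e)Mq^{d-1}.
\]
Note that this forces $e\leq\Delta$.
\end{dfn}

\subsection{Finding a hyperplane}

\begin{lem}\label{lem:hyp}
If $f$ is $(a,e)$-light and $a\geq1$, then some hyperplane contains at least
$Mq^{d-1}$ points of $\supp(f)$.
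\end{lem}

\begin{proof}
Put $S\coloneqq\supp(f)$ and $A\coloneqq\F_q^{a+d}$. For a flat $\Sigma$, put
$\mu(\Sigma)\coloneqq|S\cap\Sigma|\,q^{a-\dim\Sigma}$. We are given that
$\mu(A)<(\Delta+1-e)M/q$, and we seek a hyperplane $\Sigma$ with
$\mu(\Sigma)\geq M$.

No $a$-flat meets $S$ in $s$ points with $\Delta+1-e\leq s\leq q-\Delta-1$.
Indeed, in this range $s(q-e-s)\geq(\Delta+1-e)(q-\Delta-1)$, so
Lemma~\ref{lem:gap} would contradict the bound on $\mu(A)$. Thus every $a$-flat
contains at most $\Delta-e$ or at least $M+2$ points of $S$. The first case
occurs, since the average intersection size is $\mu(A)<\Delta+1<M+2$. Let
$r\leq\Delta-e$ be the largest intersection size in this case. By
Lemma~\ref{lem:gap},
\begin{equation}\label{eq:lower}
 (q-1)\mu(A)\geq r(q-\Delta).
\end{equation}

An $(a-1)$-flat through a point of $S$ has $\mu\geq q>M$. Choose a flat
$\Sigma\neq A$ of largest dimension with $\mu(\Sigma)\geq M$, so that
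$\dim\Sigma\geq a-1$. Suppose that $\Sigma$ has codimension $b\geq2$. The
$t\coloneqq\theta_{b-1}$ flats of dimension $\dim\Sigma+1$ through $\Sigma$
partition $A\setminus\Sigma$, so one of them, say $\Pi$, satisfies
\[
 |S\cap\Pi|\geq\left(1-\frac1t\right)|S\cap\Sigma|+\frac{|S|}t.
\]
Multiply by $q^{b-d}$ and use $q<t<q^b/(q-1)$. With \eqref{eq:lower} and
\eqref{eq:q}, this gives
\begin{align*}
 q\mu(\Pi)&\geq\left(1-\frac1q\right)\mu(\Sigma)+(q-1)\mu(A)
 >M-1+r(q-\Delta)\\
 &\geq rq+q-\Delta^2-\Delta-3\geq rq+2\Delta.
\end{align*}
Also, $\mu(\Pi)<M$ by the choice of $\Sigma$. So the numbers
$\xi\coloneqq\mu(\Pi)-r$ and $\eta\coloneqq M+1-\mu(\Pi)$ satisfy
\[
 \xi>\frac{2\Delta}q,\qquad\eta>1,\qquad
 \xi+\eta\geq q-2\Delta-1\geq\frac q2+1.
\]
If $\xi\leq1$, then $\eta\geq q/2$ and so $\xi\eta>\Delta$. If $\xi>1$, then
$\xi\eta>\xi+\eta-1\geq q/2>\Delta$. But Lemma~\ref{lem:var}, applied to
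$S\cap\Pi$ with $u=M+2$, says that $\xi(\eta+1)\leq\xi+r$. That is,
$\xi\eta\leq r\leq\Delta$, a contradiction. Hence $\Sigma$ is a hyperplane.
\end{proof}

\subsection{Finding a \texorpdfstring{$d$}{d}-flat}

\begin{prp}\label{prp:flat}
If $f$ is $(a,e)$-light, then some $d$-flat contains fewer than $q^d/p$ zeros
of $f$.
\end{prp}

\begin{proof}
We use induction on $a+\wt(f)$, for all $e$ simultaneously. If $a=0$, then
Lemma~\ref{lem:gap} with $s=1$ shows that $f$ has at most $eq^d/(q-1)$ zeros in
$\F_q^d$. This is less than $q^d/p$, by $e\leq\Delta$ and \eqref{eq:q}.

If $a\geq1$, take a hyperplane $H$ as in Lemma~\ref{lem:hyp}, and choose
coordinates in which it has equation $x_1=0$. If $\supp(f)\subseteq H$, then
$f|_H$ is obtained by summing $f$ over $x_1$, so it is $(a-1,e)$-light by
Lemma~\ref{lem:sum}. Otherwise, $x_1f$ has the non-empty support
$\supp(f)\setminus H$, of size at most $\wt(f)-Mq^{d-1}$, so it is
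$(a,e+1)$-light. In both cases the induction hypothesis applies to the new
function, whose support lies in $\supp(f)$. The $d$-flat it provides therefore
works for $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
We use induction on $\wt(f)$, the case $f=0$ being trivial. A non-zero $f$ is
$(a,0)$-light, because $(\Delta+1)M-\Delta q=q-(\Delta+1)(\Delta+2)>0$. Take a
$d$-flat $W$ as in Proposition~\ref{prp:flat}. Some $\alpha\in\F_p$ is the value
of $f$ at $q^d/p$ or more points of $W$. So $\alpha$ occurs on $W$ more often
than $0$ does, and $\wt(f-\alpha\chi_W)<\wt(f)$.

Applying the induction hypothesis to $f-\alpha\chi_W$, we can write
$f=\sum_{i=1}^m\beta_i\chi_{W_i}$ with distinct $d$-flats $W_i$, non-zero
$\beta_i\in\F_p$, and $m\leq\Delta+1$. Distinct $d$-flats share at most
$q^{d-1}$ points. So each $W_i$ has at least $(q-m+1)q^{d-1}$ points on none of
the others, and these lie in $\supp(f)$. If $m=\Delta+1$, this gives
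$\wt(f)\geq(\Delta+1)(q-\Delta)q^{d-1}>\Delta q^d$. Hence $m\leq\Delta$.
\end{proof}

\section{Codes of \texorpdfstring{$j$}{j}- and \texorpdfstring{$k$}{k}-spaces}
\label{sec:jk}

We now deduce Theorem~\ref{thm:main}. Let
$c=\sum_\kappa\alpha_\kappa\kappa^{(j)}$ be as in that theorem. We may assume
that $c\neq0$. Put
\[
 \Delta\coloneqq\ceil{\wt(c)\Big/\gauss{k+1}{j+1}},
 \qquad\text{so that}\qquad1\leq\Delta\leq\sqrt q-\tfrac32.
\]
We view each $k$-space as a $(k+1)$-dimensional subspace of
$V\coloneqq\F_q^{n+1}$. From here on, dimensions are vector space dimensions.

\begin{dfn}
For a subspace $U$ of $V$, let
$\gamma(U)\coloneqq\sum_{\kappa\supseteq U}\alpha_\kappa$. Define
\[
 f\colon V^{j+1}\to\F_p\colon
 (v_0,\dots,v_j)\mapsto\gamma(\langle v_0,\dots,v_j\rangle).
\]
\end{dfn}

On a basis of a $j$-space $\lambda$, the function $f$ takes the value
$c(\lambda)$. Also, $f=\sum_\kappa\alpha_\kappa\chi_{\kappa^{j+1}}$, where the
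Cartesian power $\kappa^{j+1}$ has dimension $d\coloneqq(j+1)(k+1)$ and
codimension $a\coloneqq(j+1)(n-k)$ in $V^{j+1}$. Hence $\deg f\leq a(q-1)$.

\begin{lem}\label{lem:weight}
We have $\wt(f)\leq\Delta q^d$.
\end{lem}

\begin{proof}
Let $w_i$ be the number of $i$-dimensional subspaces $U$ with $\gamma(U)\neq0$,
so that $w_{j+1}=\wt(c)\leq\Delta\gauss{k+1}{j+1}$. Take such a $U$ with
$i\leq j$. The function
\[
 v\mapsto\gamma(\langle U,v\rangle)
 =\sum_{\kappa\supseteq U}\alpha_\kappa\chi_\kappa(v)
\]
on $V$ is non-zero at $v=0$ and has degree at most $(n-k)(q-1)$. Its weight is
thus at least $q^{k+1}$, by the case $\Delta=1$ of Theorem~\ref{thm:affine}. So
$U$ lies in at least $(q^{k+1}-q^i)/(q^{i+1}-q^i)=\theta_{k-i}$ subspaces of
dimension $i+1$ on which $\gamma$ is non-zero. Double counting gives
$w_i\theta_{k-i}\leq w_{i+1}\theta_i$. Since
$\gauss{k+1}{i}\theta_{k-i}=\gauss{k+1}{i+1}\theta_i$, it follows that
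$w_i\leq\Delta\gauss{k+1}i$ for all $i\leq j+1$.

Let $\sigma_i$ be the number of $(j+1)$-tuples of vectors that span a given
$i$-dimensional space. Then
\[
 \wt(f)=\sum_{i=0}^{j+1}w_i\sigma_i
 \leq\Delta\sum_{i=0}^{j+1}\gauss{k+1}i\sigma_i=\Delta q^d,
\]
because the last sum counts all $(j+1)$-tuples of vectors in $\F_q^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:weight} and Theorem~\ref{thm:affine}, we have
$f=\sum_{i=1}^m\beta_i\chi_{W_i}$ with distinct $d$-flats $W_i$, non-zero
$\beta_i\in\F_p$, and $m\leq\Delta$. Each $W_i$ contains at least
$(q-m+1)q^{d-1}>mq^{d-1}$ points of $\supp(f)$, while any other $d$-flat
contains at most $mq^{d-1}$. The group $\GL(j+1,q)$ acts linearly on $V^{j+1}$
by $(gv)_i=\sum_lg_{il}v_l$. It preserves the span of each tuple, and hence $f$,
so it permutes the flats $W_i$.

Let $W$ be one of these flats. As $m<q-1$, every subgroup of order at least
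$q-1$ has a non-identity element that stabilises $W$. We use this twice.
\begin{itemize}
\item The scalar matrices give some $t\neq1$ with $tW=W$. For $w\in W$, the
vector $0$ is an affine combination of $w$ and $tw$. So $W$ is a vector
subspace.
\item Let $E_{il}$ be a matrix unit, with $0\leq i,l\leq j$. The invertible
matrices of the form $I+tE_{il}$ form a group of order $q$ or $q-1$. So
$(I+tE_{il})W=W$ for some $t\neq0$, and therefore $E_{il}W\subseteq W$.
\end{itemize}
Put $U\coloneqq\{u\in V:(u,0,\dots,0)\in W\}$. Invariance under the $E_{0l}$
gives $W\subseteq U^{j+1}$, and invariance under the $E_{i0}$ gives
$U^{j+1}\subseteq W$. Thus $W=U^{j+1}$ and $\dim U=k+1$.

We conclude that $W_i=\kappa_i^{j+1}$ for distinct $k$-spaces
$\kappa_1,\dots,\kappa_m$. Evaluating $f$ on bases of $j$-spaces yields
$c=\sum_{i=1}^m\beta_i\kappa_i^{(j)}$. In particular,
$\wt(c)\leq m\gauss{k+1}{j+1}$, so $m\geq\Delta$. Hence $m=\Delta$.
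\end{proof}

\end{document}
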